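\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Ghys's theorem for triangle groups]
{Modular knots, the Hauptmodul, and a short proof of Ghys's theorem for triangle groups}
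\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.\,Matsusaka and J.\,Ueki extended a theorem of \'E.\,Ghys to the triangle groups
$\Gamma_{p,q}$: the Rademacher symbol computes the linking numbers of modular knots with the
$(p,q)$-torus knot, both in a lens space and in $S^3$. In this article, we give a short proof
of both formulas from the Hauptmodul of $\Gamma_{p,q}$. The cusp form and the homeomorphism
with the knot complement are constructed along the way. We use no Eisenstein series, templates,
or universal covering group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The space $\SL_2\Z\backslash\SL_2\R$ is the complement of a trefoil in $S^3$, so each closed
orbit of its geodesic flow has a linking number with that trefoil. In ``\emph{Knots and
dynamics}'' \cite{Ghys}, \'Etienne Ghys identified this number with the Rademacher symbol, the
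integer in the transformation law of $\log\Delta$. Matsusaka and Ueki \cite{MU} extended his
theorem to all torus knots. The purpose of this article is to prove their theorem by elementary
means.

We first recall the setting. Fix coprime integers $2\le p<q$. The integer $r=pq-p-q$ is positive
and coprime to $pq$. The triangle group $\Gamma=\Gamma_{p,q}<\SL_2\R$ is generated by
\[
S_p=\begin{pmatrix}0&-1\\1&2\cos\frac{\pi}{p}\end{pmatrix},\qquad
U_q=\begin{pmatrix}2\cos\frac{\pi}{q}&-1\\1&0\end{pmatrix},
\]
which satisfy $S_p^p=U_q^q=-I$. Its cusp $i\infty$ has width
$\lambda=2\cos\frac\pi p+2\cos\frac\pi q$. We write $q_\lambda=e^{2\pi iz/\lambda}$ for $z$ in
the upper half-plane $\bbH$, and $j(g,z)=cz+d$ for $g=\smat{a&b\\c&d}$. There is exactly one
cusp form $\Delta=\Delta_{p,q}=q_\lambda^r+\cdots$ of weight $2pq$ for $\Gamma$ without zeros
on $\bbH$ (Lemma \ref{lem.Delta}). Fix a holomorphic logarithm of it. The \emph{Rademacher
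symbol} $\psi=\psi_{p,q}:\Gamma\to\Z$ is defined by
\begin{equation}\label{eq.psi}
\log\Delta(\gamma z)-\log\Delta(z)=2pq\log j(\gamma,z)+2\pi i\,\psi(\gamma),
\qquad \im\log j(\gamma,z)\in[-\pi,\pi).
\end{equation}

Put $X=\Gamma\backslash\SL_2\R$ and $A_t=\smat{e^t&0\\0&e^{-t}}$. If $\gamma\in\Gamma$ and
$\tr\gamma>2$, then $\gamma M=MA_\ell$ for some $M\in\SL_2\R$ and $\ell>0$, so that
\[
C_\gamma(t)=MA_t\qquad(0\le t\le\ell)
\]
is a loop in $X$. If $\gamma$ is \emph{primitive}, that is, not a proper power up to sign, then
$\ell$ is the least period, and $C_\gamma$ is called a \emph{modular knot}.

Let $K=K_{p,q}\subset S^3$ be the torus knot, and $\ol K$ its image under the $\Z/r\Z$-cover
$h:S^3\to L=L(r,p-1)$. The space $X$ is homeomorphic to $L-\ol K$ by Tsanov \cite{Tsanov} (see
also \cite{RV,Pinsky}); we shall reprove this. As in \cite{MU}, the knots $\ol K$ and $K$ are
oriented compatibly, in such a way that the closed horocycle
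\[
C_\infty(t)=\smat{1&t\\0&1}\smat{y^{1/2}&0\\0&y^{-1/2}}\qquad(0\le t\le\lambda,\ y\text{ large})
\]
links $\ol K$ positively. We prove the following main theorem of \cite{MU}.

\begin{thmx}[Matsusaka--Ueki]\label{thm.A}
Let $\gamma\in\Gamma_{p,q}$ be primitive with $\tr\gamma>2$.
\begin{itemize}
\item[(I)] In the lens space, we have
\[\lk(C_\gamma,\ol K)=\frac{\psi_{p,q}(\gamma)}{r}.\]
\item[(II)] In $S^3$, every connected component $C'_\gamma$ of $h^{-1}(C_\gamma)$ satisfies
\[\lk(C'_\gamma,K)=\frac{\psi_{p,q}(\gamma)}{\gcd(r,\psi_{p,q}(\gamma))}.\]
\end{itemize}
\end{thmx}

The further hypothesis $c>0$ of \cite{MU} will not be needed. The proof compares two functions.
One is the lift $\wt\Delta(g)=j(g,i)^{-2pq}\Delta(gi)$ of the cusp form to $X$. The other is
the polynomial $f(x,y)=x^p+y^q$, which cuts out $K$ in $S^3\subset\C^2$ and whose $r$-th power
descends to $L$.

\begin{thmx}[cf.\ Tsanov \cite{Tsanov}]\label{thm.B}
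Formula \eqref{eq.Phi} below defines a homeomorphism $\Phi:X\to L-\ol K$ such that
$f^r\circ\Phi$ and $\wt\Delta$ have the same argument everywhere.
\end{thmx}

Theorem \ref{thm.A} follows because $f$ winds along a loop by its linking number with $K$,
while $\wt\Delta$ winds along $C_\gamma$ by $\psi(\gamma)$.

Several ideas are borrowed. Reading the linking number as a winding number of $\wt\Delta$ is
Ghys's first proof \cite[Section 3.3]{Ghys}, which \cite{MU} also follows. Building forms from
the derivative of a Hauptmodul is classical; see \cite[Chapter I]{Ogg}. The map $\Phi$ is a
version of Tsanov's map, which extends Quillen's map for the trefoil \cite[\S10]{MilnorK} by
the methods of \cite{MilnorB}. Matsusaka and Ueki already remark that $\wt\Delta^{1/r}$ is
Tsanov's cusp form and can be used to work directly in $S^3$ \cite[Section 4.3]{MU}. They
also credit the case $p=2$ of (I) to von Essen's thesis \cite[Section 5.2]{MU}. A second proof
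of (I), through templates, combines the work of Dehornoy \cite{Dehornoy} and Matsusaka--Shin
\cite{MS}.

Our contribution lies in three short arguments. We obtain the winding number along $C_\gamma$
from the two endpoints of the path. We prove Theorem \ref{thm.B} one circle at a time, where it
reduces to the map $s\mapsto s^r$. Finally, we deduce (II) from (I) by reading the deck
transformation off the argument of $f$. The only inputs are the classical properties of the
Hauptmodul listed in Subsection \ref{ss.triangle} and textbook analysis and topology.

The article is arranged as follows. In Section \ref{s2}, we construct $\Delta$ and compute its
winding numbers. In Section \ref{s3}, we prove Theorems \ref{thm.B} and \ref{thm.A}. Section
\ref{s4}, which the proof does not use, recovers the other characterizations of $\psi$ given in
\cite{MU} and compares the known proofs.

\section{The cusp form for a triangle group}\label{s2}

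In this section, we write $\Delta$ in terms of the Hauptmodul and show that $\psi(\gamma)$ is a
winding number.

\subsection{The Hauptmodul}\label{ss.triangle}

Consider the hyperbolic triangle with vertices $\rho_p=-e^{-\pi i/p}$, $\rho_q=e^{\pi i/q}$,
$i\infty$ and angles $\pi/p$, $\pi/q$, $0$. The reflections in its sides generate a discrete
group with orientation-preserving subgroup $\Gamma/\{\pm I\}$, and $S_p$, $U_q$ fix $\rho_p$,
$\rho_q$ respectively. The Riemann map from the triangle onto a half-plane sending the vertices
to $0,1,\infty$ extends by reflection to Schwarz's holomorphic triangle function
$J:\bbH\to\C$. It has the following classical properties (see \cite[Chapter VI]{Nehari}).
\begin{itemize}
\item[(J1)] $J$ is $\Gamma$-invariant and induces a bijection $\Gamma\backslash\bbH\to\C$.
\item[(J2)] Put $k(z)=p$ if $J(z)=0$, $k(z)=q$ if $J(z)=1$, and $k(z)=1$ otherwise. The
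stabilizer of $z$ in $\Gamma/\{\pm I\}$ is a rotation group of order $k(z)$, and $J-J(z)$
vanishes at $z$ to order exactly $k(z)$.
\item[(J3)] $J$ has a simple pole at the cusp in the coordinate $q_\lambda$.
\end{itemize}

\subsection{The cusp form $\Delta_{p,q}$}

Since $\bbH$ is simply connected, (J2) provides holomorphic functions $u,v$ on $\bbH$, with
only simple zeros, such that
\[
u^p=J,\qquad v^q=1-J.
\]
For a constant $\kappa\ne0$, put
\begin{equation}\label{eq.phi}
\varphi=\frac{\kappa J'}{u^{p-1}v^{q-1}}.
\end{equation}
By (J2), the numerator and the denominator both vanish to order $k(z)-1$ at each point $z$.
Hence $\varphi$ is holomorphic and has no zeros.

\begin{lemma}\label{lem.Delta}
For a suitable $\kappa$, the function $\Delta=\varphi^{pq}$ is a cusp form of weight $2pq$ with
no zeros on $\bbH$ and with expansion $q_\lambda^r+O(q_\lambda^{r+1})$. It is the only such
form.
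\end{lemma}

\begin{proof}
We have $\varphi^{pq}=(\kappa J')^{pq}J^{-q(p-1)}(1-J)^{-p(q-1)}$. This has weight $2pq$,
since $J'$ has weight $2$. By (J3), its order at the cusp is $-pq+q(p-1)+p(q-1)=r$, and we
choose $\kappa$ to make the leading coefficient $1$. Any other such form, divided by this one,
is a holomorphic function on the compact surface $\Gamma\backslash\bbH\cup\{i\infty\}$ with
value $1$ at the cusp, hence equals $1$.
\end{proof}

By uniqueness, this is the form called $\Delta_{p,q}$ in \cite{MU}. We fix this $\kappa$ and put
\[
w(g)=j(g,i)^{-2}\varphi(gi)\in\C^\times\qquad(g\in\SL_2\R),
\]
so that $\wt\Delta=w^{pq}$.

\subsection{The Rademacher symbol as a winding number}

We write $\ind$ for the winding number about $0$ of a loop in $\C^\times$.

\begin{lemma}\label{lem.wind}
If $\gamma\in\Gamma$ and $\tr\gamma>2$, then $\ind(\wt\Delta\circ C_\gamma)=\psi(\gamma)$. In
addition, $\ind(\wt\Delta\circ C_\infty)=r$.
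\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ be the bottom row of $M$, and put
\[
z_t=MA_ti,\qquad j_t=j(MA_t,i)=\alpha e^ti+\beta e^{-t}.
\]
Since $\re(j_t\ol{j_0})=\alpha^2e^t+\beta^2e^{-t}>0$, the ratio $j_t/j_0$ never meets the
branch cut of the logarithm in \eqref{eq.psi}. Therefore
\[
\log\Delta(z_t)-\log\Delta(z_0)-2pq\log(j_t/j_0)
\]
is a continuous logarithm of $\wt\Delta(MA_t)/\wt\Delta(M)$, and it vanishes at $t=0$. From
$MA_\ell=\gamma M$ we get $z_\ell=\gamma z_0$ and $j_\ell/j_0=j(\gamma,z_0)$. By
\eqref{eq.psi}, the value at $t=\ell$ is thus $2\pi i\,\psi(\gamma)$.

The second assertion follows from $\wt\Delta(C_\infty(t))=y^{pq}\Delta(t+iy)$ and
$\Delta=q_\lambda^r+\cdots$.
\end{proof}

\section{Linking numbers with the torus knot}\label{s3}

In this section, we express linking numbers through $f$, construct the homeomorphism $\Phi$,
and conclude the proof. We denote by $\mu_n$ the group of $n$-th roots of unity.

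\subsection{Linking numbers in the $\Z/r\Z$-cover}

Let $\C^\times$ act on $\C^2$ by
\[
\tau\cdot(x,y)=(\tau^qx,\tau^py),\qquad\text{so that}\qquad f(\tau\cdot Q)=\tau^{pq}f(Q).
\]
The torus knot is $K=S^3\cap\{f=0\}$, where $S^3$ is the unit sphere. Since $\gcd(r,pq)=1$, the
group $\mu_r$ acts freely on $S^3$. Since $p\equiv(p-1)q\bmod r$, the quotient is the lens
space $L=L(r,p-1)$, and $h$ is the quotient map. The function $f^r$ descends to $L$, with zero
set $\ol K=h(K)$.

Every $\R_{>0}$-orbit in $\C^2-\{0\}$ crosses $S^3$ once, transversally. Hence we also have
$L=(\C^2-\{0\})/\R_{>0}\mu_r$, and we write $[Q]\in L$ for the class of $Q$. Note that
$f^r([Q])$ is a positive multiple of $f(Q)^r$.

The \emph{linking number} with $K$ or $\ol K$ is the homomorphism from the first homology of
the complement to $\Q$ that sends a positive meridian to $1$. This condition determines it,
because the meridian generates $H_1(S^3-K;\Z)\cong\Z$ and every loop in $L-\ol K$ has a
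multiple that lifts to $S^3-K$. As $f|_{S^3}$ vanishes transversally along $K$, it winds $\pm1$
times along a meridian. We orient $K$ so that the sign is $+$, and $\ol K$ accordingly. We
check in Subsection \ref{ss.proof} that this is the orientation of the introduction.

\begin{lemma}\label{lem.link}
Let $C$ be a loop in $L-\ol K$, and put $n=\ind(f^r\circ C)$.
\begin{itemize}
\item[(1)] We have $\lk(C,\ol K)=n/r$.
\item[(2)] A lift to $S^3$ of the $m$-fold iterate of $C$ is closed if and only if $r\mid mn$.
In that case, its linking number with $K$ is $mn/r$.
\end{itemize}
\end{lemma}

\begin{proof}
The winding number of $f$ is a homomorphism on $H_1(S^3-K;\Z)$ with value $1$ on the meridian,
so it is the linking number with $K$. The local homeomorphism $h$ carries a small meridian of
$K$ onto one of $\ol K$, along which $f^r$ therefore winds $r$ times. This proves (1).

A lift of the $m$-fold iterate runs from a point $Q$ to $\zeta\cdot Q$ for some
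$\zeta\in\mu_r$. Along it, $\arg f^r$ increases by $2\pi mn$, so $\arg f$ increases by
$2\pi mn/r$. Hence $\zeta^{pq}=e^{2\pi imn/r}$. Since $\gcd(r,pq)=1$, we have $\zeta=1$ exactly
when $r\mid mn$, and then $f$ winds $mn/r$ times.
\end{proof}

\subsection{The homeomorphism $\Phi$}

The map $P(z)=(u(z),v(z))$ sends $\bbH$ into the curve $\{f=1\}$. For $g\in\SL_2\R$, define
\begin{equation}\label{eq.Phi}
\Phi(g)=[\,s\cdot P(gi)\,]\in L,\qquad\text{where }s^r=w(g).
\end{equation}
The root $s$ is unique up to $\mu_r$ and can locally be chosen continuously, so $\Phi$ is well
defined and continuous. Since $\tau\mapsto(\tau^q,\tau^p)$ is an isomorphism
$\mu_{pq}\to\mu_p\times\mu_q$, we have the following.
\begin{itemize}
\item[$(*)$] Two points of $\{f=1\}$ with the same value of $x^p$ lie in the same
$\mu_{pq}$-orbit.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.B}]
We have
\[
f(s\cdot P(gi))^r=s^{pqr}=w(g)^{pq}=\wt\Delta(g)\neq0 .
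\]
Thus $\Phi$ avoids $\ol K$, and $f^r\circ\Phi$ has the same argument as $\wt\Delta$.

\emph{Invariance.} Let $\gamma\in\Gamma$ and $z=gi$. To prove $\Phi(\gamma g)=\Phi(g)$, we may
assume by continuity that $u(z)v(z)\ne0$. By $(*)$, we have $P(\gamma z)=\tau\cdot P(z)$ for
some $\tau\in\mu_{pq}$. When $z$ is replaced by $\gamma z$, the numerator of \eqref{eq.phi} is
multiplied by $j(\gamma,z)^2$, and the denominator by $\tau^{q(p-1)+p(q-1)}=\tau^r$. Hence
$w(\gamma g)=\tau^{-r}w(g)=(s/\tau)^r$, and
\[
\Phi(\gamma g)=[(s/\tau)\cdot\tau\cdot P(z)]=\Phi(g).
\]

\emph{Bijectivity.} Map $X$ to $\C$ by $g\mapsto J(gi)$, and $L-\ol K$ to $\C$ by
$[x,y]\mapsto x^p/f(x,y)$. As $\Phi$ commutes with these maps and $J$ is onto, it suffices to
fix $z\in\bbH$ and compare the two fibers over $J(z)$. Put $k=k(z)$, and let $\T$ be the circle
group $\C^\times/\R_{>0}$.
\begin{itemize}
\item By (J1), the fiber in $X$ is $\{g\mid gi=z\}$ modulo the stabilizer of $z$ in $\Gamma$.
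The function $w$ identifies the circle $\{g\mid gi=z\}/\{\pm I\}$ with $\T$. An element
$\gamma$ of the stabilizer multiplies $w$ by $j(\gamma,z)^{-2}=\gamma'(z)$, and these factors
make up $\mu_k$ by (J2). So the fiber is $\T/\mu_k$, with coordinate $w$.
\item Any point with $f\ne0$ can be moved into $\{f=1\}$ by $\C^\times$. By $(*)$, the fiber in
$L-\ol K$ therefore consists of the points $[s\cdot P(z)]$ with $s\in\C^\times$. The stabilizer
of $P(z)$ in $\C^\times$ is $\mu_p$ if $u(z)=0$, $\mu_q$ if $v(z)=0$, and trivial otherwise;
that is, it is $\mu_k$. So the fiber is $\T/\mu_k\mu_r$, with coordinate $s$.
\end{itemize}
Since $\gcd(k,r)=1$, we have $\mu_k\mu_r=\mu_{kr}$. Hence $s\mapsto s^r$ is a bijection
$\T/\mu_k\mu_r\to\T/\mu_k$, and by \eqref{eq.Phi} the restriction of $\Phi$ to the fiber is its
inverse.

Thus $\Phi:X\to L-\ol K$ is a continuous bijection between $3$-manifolds without boundary. It
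is a homeomorphism by invariance of domain.
\end{proof}

\subsection{Theorem in $L(r,p-1)$ and in $S^3$}\label{ss.proof}

We now identify $X$ with $L-\ol K$ by $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm.A}]
By Theorem \ref{thm.B} and Lemma \ref{lem.wind}, the function $f^r$ winds $r$ times along
$C_\infty$ and $\psi(\gamma)$ times along $C_\gamma$. By Lemma \ref{lem.link} (1), the first
fact gives $\lk(C_\infty,\ol K)=1$, so our orientation is the required one. The second gives
(I).

A component of $h^{-1}(C_\gamma)$ is traced out by lifting $C_\gamma$ repeatedly until the lift
first closes. By Lemma \ref{lem.link} (2), this takes $m=r/\gcd(r,\psi(\gamma))$ turns, and the
linking number is $m\psi(\gamma)/r$. This is (II).
\end{proof}

\begin{remark}
The result holds equally for Tsanov's identification, or any other. Indeed, by Lemma
\ref{lem.link}, a loop in $X$ with linking number $0$ lifts to a loop in $S^3-K$ with linking
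number $0$, and so is null-homologous. Hence $H_1(X;\Z)\cong\Z$, and $X$ has only one connected
$\Z/r\Z$-cover. Any two identifications thus give covers $S^3-K\to X$ that are isomorphic. An
isomorphism preserves the generator of $H_1(S^3-K;\Z)$ up to sign, that is, the meridian class,
and so also its image in $H_1(X;\Z)$. All linking numbers therefore agree up to a common sign,
which the convention on $C_\infty$ fixes.
\end{remark}

\section{Miscellaneous}\label{s4}

We close with two complements.

\subsection{Other characterizations of $\psi_{p,q}$}

Besides \eqref{eq.psi} and the linking number, \cite{MU} describes $\psi$ in three further
ways, each of which takes a few lines here. Put
\[
E^*(z)=\frac{1}{2\pi ir}\frac{\Delta'(z)}{\Delta(z)}-\frac{pq}{2\pi r\im z}.
\]
This is the harmonic Maass form $E_2^{(p,q),*}$ of \cite{MU}, where the same relation serves to
define $\Delta$. Let
\[
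W(\gamma_1,\gamma_2)=\frac1{2\pi i}\bigl(\log j(\gamma_1,\gamma_2z)+\log j(\gamma_2,z)
-\log j(\gamma_1\gamma_2,z)\bigr)\in\Z
\]
be Asai's cocycle \cite{Asai}, and let $\wt\Gamma$ be $\Gamma\times\Z$ with the product
$(\gamma_1,n_1)(\gamma_2,n_2)=(\gamma_1\gamma_2,n_1+n_2+W(\gamma_1,\gamma_2))$.

\begin{proposition}[Matsusaka--Ueki]\leavevmode
\begin{itemize}
\item[(1)] If $\tr\gamma>2$ and $z_0$ lies on the axis of $\gamma$, then
$\int_{z_0}^{\gamma z_0}E^*(z)\,dz=\psi(\gamma)/r$, the integral being taken along the axis.
\item[(2)] $\psi$ is the only function $\Gamma\to\Z$ with
$\psi(\gamma_1\gamma_2)-\psi(\gamma_1)-\psi(\gamma_2)=2pq\,W(\gamma_1,\gamma_2)$.
\item[(3)] $\chi(\gamma,n)=\psi(\gamma)-2pqn$ is the only homomorphism $\wt\Gamma\to\Z$ with
$\chi(S_p,0)=-q$ and $\chi(U_q,0)=-p$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Choose $M$ with $Mi=z_0$. In the notation of Lemma \ref{lem.wind}, we have
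$dz_t=2ij_t^{-2}dt$, $\im z_t=|j_t|^{-2}$, and $dj_t=-\ol{j_t}\,dt$. Hence
$dz_t/\im z_t=-2i\,dj_t/j_t$, and so $2\pi irE^*(z_t)\,dz_t=d\log\wt\Delta(MA_t)$. Now apply
that lemma.

(2) Add \eqref{eq.psi} for $(\gamma_1,\gamma_2z)$ and for $(\gamma_2,z)$, and compare with
\eqref{eq.psi} for $(\gamma_1\gamma_2,z)$. Two solutions differ by a homomorphism
$\Gamma\to\Z$, which is zero because $S_p$ and $U_q$ have finite order.

(3) By (2), $\chi$ is a homomorphism. We have $j(S_p,\rho_p)=e^{\pi i/p}$ and
$j(U_q,\rho_q)=e^{\pi i/q}$, so \eqref{eq.psi} at these fixed points gives $\psi(S_p)=-q$ and
$\psi(U_q)=-p$. Applying $\chi$ to $(S_p,0)^{2p}=(I,n)$ shows that $n=1$. Hence $(S_p,0)$ and
$(U_q,0)$ generate $\wt\Gamma$, and uniqueness follows.
\end{proof}

\subsection{Comparison with earlier proofs}

The following table shows what replaces each step of \cite{MU}.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
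\begin{tabular}{|p{0.2\textwidth}|p{0.42\textwidth}|p{0.26\textwidth}|}\hline
Step & In \cite{MU} & Here\\\hline\hline
The form $\Delta$ & continuation of Eisenstein series, a Kronecker limit formula, and an
induction on word length & formula \eqref{eq.phi}\\\hline
Winding along $C_\gamma$ & cycle integral of a harmonic Maass form & two endpoints\\\hline
$X\cong L-\ol K$ & quoted from \cite{RV,Tsanov} & $s\mapsto s^r$ on each fiber\\\hline
Winding and linking & a hyperbolic element with $\psi=1$, found with Chebyshev polynomials
& $u^p+v^q=1$\\\hline
Passage to $S^3$ & a subgroup of index $r$ in $\wt\Gamma$, a cohomological congruence, and
explicit lifts of $C_\gamma$ & $\zeta^{pq}=e^{2\pi imn/r}$\\\hline
\end{tabular}
\end{center}

The template proof of (I) evaluates its two sides separately on words in $S_p$ and $U_q$. The
left side requires an isotopy of the closed orbits onto a template
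\cite[Proposition 5.7]{Dehornoy}, and the right side an induction on the signs of matrix
entries \cite{MS}. Neither computation occurs above.

The longer methods do yield more in other directions. Templates describe the knot types of
modular knots. Eisenstein series apply to general cusped orbifolds, where Burrin and von Essen
\cite{BvE} relate winding numbers to Rademacher symbols, whereas our argument depends on the
existence of $J$.

\end{document}
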